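\documentclass[11pt, reqno]{amsart}

\usepackage[scr=euler]{mathalfa}
\usepackage{amsmath, amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\As}{\mathscr{A}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ck}{\mathbb{C}_k}
\newcommand{\Ek}{\mathbb{E}_k}
\newcommand{\Pk}{\mathbb{P}_k}
\newcommand{\Mk}{\mathbb{M}_k}
\newcommand{\At}{\mathsf{At}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\da}{{\downarrow}}
\newcommand{\dia}[2]{\langle #1\rangle_{#2}}
\newcommand{\IFF}{\;\Longleftrightarrow\;}
\newcommand{\EF}{Ehrenfeucht--Fra\"{\i}ss\'{e}}

\title[Game Comonads without Games]{Game Comonads without Games: \\ A Direct Proof of the Characterization of Logical Equivalences}
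\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abramsky and Shah proved that the \EF, pebbling and modal comonads each characterize three logical equivalences. CoKleisli morphisms correspond to the existential positive fragment, spans of open pathwise embeddings to the full logic, and coKleisli isomorphisms to its counting extension. Their proof passes through a model comparison game in each of the nine cases, and quotes a theorem linking that game to logic. We give one self-contained proof for all nine cases, with no games. Formulas are evaluated directly on coalgebras, where a quantifier counts the children of a node. Each categorical relation then visibly preserves its formulas, and all the converses follow from one short lemma. The vocabulary may be infinite, and the counting case extends from finite to countable structures.
\end{abstract}

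\maketitle

\section{Introduction}

Game comonads \cite{ADW,AS} turn a bound on logical resources into a construction on structures. The theorem which justifies them says that indistinguishability in a logic can be read off from the morphisms between the constructed objects. This statement mentions formulas and morphisms, but no games. In this paper we show that its proof needs no games either, and becomes much shorter without them.

\subsection*{Note on the presentation}
All definitions are recalled, and no result from the literature is used in the proof. The argument occupies Sections~\ref{sec:formulas} and~\ref{sec:I}. Two definitions of ``path'' are in use, and Section~\ref{sec:II} shows that the theorem holds for both.

\subsection*{The setting}
We consider the \EF{} comonad $\Ek$, the pebbling comonad $\Pk$ and the modal comonad $\Mk$. Their logics are given respectively by quantifier rank at most $k$, by $k$ variables, and by modal depth at most $k$. Each logic $\LL$ has an existential positive fragment $\exists\LL$ and a counting extension $\LL(\#)$. Each comonad induces three relations on structures: the existence of coKleisli morphisms in both directions ($\rightleftarrows_k$), of a span of open pathwise embeddings ($\leftrightarrow_k$), and of a coKleisli isomorphism ($\cong_k$).

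\subsection*{Main Results}
We reprove the first main result of Abramsky and Shah \cite[Theorem~1.2]{AS}, including the stronger forms given in Sections~5 and~10 of their paper. As there, the logics are infinitary unless otherwise stated.

\begin{theorem}\label{thm:main}
Let $\Ck$ be one of $\Ek$, $\Pk$, $\Mk$, and let $\LL$ be its logic. For all structures $\As$ and $\Bs$, pointed in the modal case:
\begin{enumerate}
\item $\As \equiv^{\exists\LL} \Bs \IFF \As \rightleftarrows_k \Bs$.
\item $\As \equiv^{\LL} \Bs \IFF \As \leftrightarrow_k \Bs$.
\item $\As \equiv^{\LL(\#)} \Bs \IFF \As \cong_k \Bs$, provided that $\As$ and $\Bs$ are countable (image-countable suffices for $\Mk$).
\end{enumerate}
If $\As$ and $\Bs$ are finite (image-finite suffices for $\Mk$), all three statements also hold for the finitary logics. So do (1) and (2) for $\Ek$ and $\Mk$, for arbitrary structures over a finite vocabulary.
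\end{theorem}

The proof in \cite{AS} has two layers. The first consists of quoted theorems relating logics to games: the classical back-and-forth and existential theorems (see \cite{Libkin,KV,HM}), the bijection game theorem \cite{Hella}, and results on graded bisimulation \cite{Rijke}. The second translates strategies into morphisms or spans, with separate arguments for the different comonads, and with two of the pebbling cases taken from \cite{ADW}. Arboreal categories \cite{AR,JR} make the second layer axiomatic, but reach the logics through the first; see also \cite{ARsurvey,ALR}. Reggio and Riba \cite{RR} do construct formulas at the axiomatic level. These define the ranks of back-and-forth games, and give an upper bound on the expressive power of bisimilarity.

We remove both layers. The three comonads build the same kind of object, a labelled tree. Formulas can be evaluated at the nodes of any such tree, and the truth of an atom at a node is all that a morphism has to respect. The three implications from right to left are then immediate. For the other three, we compare nodes by the formulas they satisfy, and show once that this comparison passes from parents to children (Lemma~\ref{lem:step}). Choosing one match for each child gives a morphism. Keeping all matches gives a span. Choosing matches bijectively gives an isomorphism.

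The ingredients have precedents. The view of quantifiers as modalities acting on assignments is that of van Benthem \cite{vB} and Venema \cite{Venema}. The conjunction in Lemma~\ref{lem:step} is the device of Hennessy and Milner \cite{HM}, and counting versions of it underlie \cite{Hella,Rijke}. The description of coalgebras as trees is from \cite{AS}, and Lemma~\ref{lem:dict}(b) is a concrete form of the analysis of open maps in \cite[Section~4]{AR}. Our contribution is to apply these ideas to the coalgebras themselves, so that one argument covers every case. The theorem of \cite{AS} on coalgebra numbers is independent of this one, and we do not treat it.

\section{Background}

\subsection{Notational preliminaries}
Fix a relational vocabulary $\sigma$, of any size, with symbols of positive arity. A structure $\As$ has universe $A$. Homomorphisms preserve relations, and \emph{embeddings} are injective homomorphisms which also reflect them. Let $\sigma^+ = \sigma \cup \{I\}$, with $I$ a new binary symbol. We regard each $\sigma$-structure as a $\sigma^+$-structure in which $I$ is equality, and we write equality atoms using $I$.

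In the modal case $I$ is not used. There $\sigma$ consists of unary symbols $U$ and binary symbols $R_m$, each structure has a distinguished point, and homomorphisms preserve it. A structure is \emph{image-finite} (\emph{image-countable}) if every element has finitely (countably) many $R_m$-successors for each $m$.

A \emph{tree} is a poset with a least element $\bot$, the root, in which each set $\da x = \{y \mid y \leq x\}$ is a finite chain. The \emph{children} of a node are its immediate successors.

\subsection{Logic fragments}
Formulas are built from atoms by negation, by conjunctions and disjunctions of arbitrary sets of formulas (possibly empty), and by $\exists$ or, in the modal case, by diamonds $\Diamond_m$. A formula is \emph{finitary} if all its conjunctions and disjunctions are finite. The logic $\LL$ consists of:
\begin{itemize}
\item for $\Ek$, the formulas of quantifier rank at most $k$;
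\item for $\Pk$, the formulas in the variables $v_1, \ldots, v_k$;
\item for $\Mk$, the modal formulas of depth at most $k$.
\end{itemize}
We obtain $\exists\LL$ by forbidding negation. We obtain $\LL(\#)$ by allowing $\exists_{\geq n}$ (``for at least $n$ elements'') or $\Diamond^n_m$ (``at no fewer than $n$ $R_m$-successors'') for all integers $n \geq 1$. Universal quantifiers, boxes and $\exists_{\leq n}$ are abbreviations. Two structures are equivalent in a logic if they satisfy the same sentences. Modal formulas count as sentences, and are evaluated at the distinguished point.

\subsection{Comonads}
A comonad in Kleisli form provides objects $GA$, arrows $\ve : GA \to A$, and a coextension $f^* : GA \to GB$ for each $f : GA \to B$. These satisfy $\ve^* = \mathsf{id}$, $\ve f^* = f$ and $(gf^*)^* = g^*f^*$. A \emph{coKleisli morphism} from $A$ to $B$ is an arrow $GA \to B$. The identities are the arrows $\ve$, and the composite of $f$ and $g$ is $gf^*$.

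\section{Game Comonads}\label{sec:comonads}

We present the constructions of \cite{AS} in a common notation. Each comonad comes with a set of \emph{admissible words}:
\begin{itemize}
\item for $\Ek$, the words $[1, 2, \ldots, n]$ with $0 \leq n \leq k$;
\item for $\Pk$, all words over $\{1, \ldots, k\}$;
\item for $\Mk$, all words of length at most $k$ over the indices $m$ of the binary symbols.
\end{itemize}
A \emph{labelled tree} has a label on every node except the root, such that the word $w(x)$ read along $\da x$ is always admissible. An \emph{$m$-child} is a child with label $m$. A \emph{tree map} preserves the root, and sends $m$-children of $x$ to $m$-children of the image of $x$. Thus a tree map $h$ restricts to an isomorphism of labelled chains from $\da x$ to $\da hx$.

A \emph{play} in $\As$ is a sequence $s = [(m_1,a_1), \ldots, (m_n,a_n)]$, with $n \geq 0$, $a_i \in A$ and $[m_1, \ldots, m_n]$ admissible. In the modal case we also require $R^{\As}_{m_i}(a_{i-1},a_i)$ for each $i$, where $a_0$ is the distinguished point. We put $\ve s = a_n$, give $s$ the label $m_n$ if $n > 0$, and write $s_i$ for its prefix of length $i$. Under the prefix order the plays form a labelled tree $F\As$. It remains to add relations.

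\subsection{The \EF{} and pebbling comonads}
If the label $p$ occurs in $w(x)$, let $\ell_p(x)$ be the last node of $\da x$ with label $p$. The nodes $\ell_p(x)$ are said to be \emph{live at $x$}. Two facts are immediate:
\begin{itemize}
\item[(L1)] $h(\ell_p(x)) = \ell_p(hx)$ for every tree map $h$.
\item[(L2)] If $u$ is live at $x$ and $u \leq y \leq x$, then $u$ is live at $y$. In particular, nodes which are live at a common node are live at the greatest of them.
\end{itemize}
A \emph{$\Ck$-tree} is a labelled tree with a $\sigma^+$-structure on its non-root nodes, in which the entries of each related tuple are live at a common node. We make $F\As$ into a $\Ck$-tree by declaring $R(u_1, \ldots, u_r)$ to hold iff the $u_i$ are live at a common play and $R^{\As}(\ve u_1, \ldots, \ve u_r)$.

For $\Ek$ the label of a node is its depth, so ``live at a common node'' means ``pairwise comparable''. For $\Pk$ it means in addition that the pebble of an entry is not reused on the way to a later entry. These are conditions (E) and (P) of \cite[Section~9]{AS}. The root is the empty sequence adjoined in \cite[Section~10]{AS}.

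\subsection{The modal comonad}
An \emph{$\Mk$-tree} is a labelled tree with a $\sigma$-structure on all its nodes, pointed at the root, in which $R_m(x,y)$ holds iff $y$ is an $m$-child of $x$.\footnote{The definition in \cite{AS} also permits elements which do not lie above the point. They meet no path and can be deleted from any span, so we omit them, as does \cite{AR}.} In $F\As$ we declare $U(s)$ iff $U^{\As}(\ve s)$.

\subsection{The three equivalences}
In every case, $\Ck\As$ is the structure underlying $F\As$, and the coextension of a homomorphism $f : \Ck\As \to \Bs$ is
\[ f^*s = [(m_1, fs_1), \ldots, (m_n, fs_n)]. \]
For $\Ek$ and $\Pk$, coKleisli morphisms are required to preserve $I$. They are the $I$-morphisms for which the theorem is proved in \cite{AS}. We write $\As \rightleftarrows_k \Bs$ if there are coKleisli morphisms in both directions, and $\As \cong_k \Bs$ if there are mutually inverse ones.

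A \emph{morphism} of $\Ck$-trees is a tree map which is a homomorphism. This is the concrete form of the category of coalgebras used in \cite{AS}. A \emph{path} is a $\Ck$-tree which is a chain; it will not matter whether paths are required to be finite. For example, $\da x$ with the induced relations is a path. A morphism $h : X \to Y$ is:
\begin{itemize}
\item a \emph{pathwise embedding} if $he$ is an embedding for every embedding $e : P \to X$ of a path;
\item \emph{open} (after \cite{JNW}) if for all paths $P$, $Q$ and embeddings $i : P \to Q$, $e : P \to X$, $e' : Q \to Y$ with $he = e'i$, there is an embedding $d : Q \to X$ with $di = e$ and $hd = e'$.
\end{itemize}
We write $\As \leftrightarrow_k \Bs$ if there is a span $F\As \leftarrow Z \to F\Bs$ of open pathwise embeddings.

\section{Formulas and morphisms on trees}\label{sec:formulas}

Write $\dia{m}{n}\psi$ for $\exists_{\geq n} v_m.\,\psi$, or for $\Diamond^n_m \psi$ in the modal case. For admissible words $w$, define classes of formulas $\Phi(w)$ inductively:
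\begin{itemize}
\item $\Phi(w)$ contains the atoms in the variables $v_p$ with $p$ occurring in $w$, or in the modal case the unary symbols $U$;
\item $\Phi(w)$ is closed under negation, conjunction and disjunction;
\item if $wm$ is admissible and $\psi \in \Phi(wm)$, then $\dia{m}{n}\psi \in \Phi(w)$.
\end{itemize}
A formula is \emph{plain} if all its thresholds $n$ equal $1$, and \emph{positive} if it is plain and has no negation. The positive, plain and arbitrary members of $\Phi([\,])$ are the sentences of $\exists\LL$, $\LL$ and $\LL(\#)$ respectively. For $\Pk$ and $\Mk$ this is the definition of those logics. For $\Ek$ it holds once each variable bound at nesting depth $i$ is renamed $v_i$.

A node $x$ of any $\Ck$-tree $X$ gives a truth value to each formula in $\Phi(w(x))$. The connectives have their usual meaning, and
\begin{align*}
x \models R(v_{p_1}, \ldots, v_{p_r}) &\IFF R^X(\ell_{p_1}(x), \ldots, \ell_{p_r}(x)), \\
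x \models U &\IFF U^X(x) \quad \text{(modal case)}, \\
x \models \dia{m}{n}\psi &\IFF \text{at least $n$ of the $m$-children of $x$ satisfy $\psi$}.
\end{align*}
Let $\At(x)$ be the set of atoms true at $x$.

\begin{lemma}\label{lem:truth}
A sentence $\vphi \in \Phi([\,])$ holds in $\As$ iff it holds at the root of $F\As$.
\end{lemma}
\begin{proof}
More generally, a play $s$ satisfies $\vphi \in \Phi(w(s))$ iff $\vphi$ holds in $\As$ under the assignment $v_p \mapsto \ve\ell_p(s)$, or in the modal case at the element $\ve s$. We use induction on $\vphi$. For atoms this is the definition of $F\As$, and the connectives are trivial. The $m$-children of $s$ are the plays $s[(m,a)]$, one for each $a \in A$, and passing to such a child resets $v_m$ to $a$. In the modal case there is one for each $R_m$-successor $a$ of $\ve s$. So the clause for $\dia{m}{n}$ is the usual one.
\end{proof}

The categorical notions can be expressed in the same terms. Say that a tree map $h$ is \emph{exact} if $\At(x) = \At(hx)$ for all $x$.

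\begin{lemma}\label{lem:dict}
Let $h : X \to Y$ be a tree map between $\Ck$-trees.
\begin{itemize}
\item[(a)] It is a morphism iff $\At(x) \subseteq \At(hx)$ for all $x$. If it is injective, it is an embedding iff it is exact.
\item[(b)] It is an open pathwise embedding iff it is exact and maps the children of each $x$ onto the children of $hx$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(c)] There is a coKleisli morphism from $\As$ to $\Bs$ iff there is a morphism $F\As \to F\Bs$, and $\As \cong_k \Bs$ iff $F\As \cong F\Bs$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) In the modal case, tree maps preserve the binary relations, injective ones reflect them, and $\At$ records the unary relations. In the other cases, by (L1), the inclusion $\At(x) \subseteq \At(hx)$ says that $h$ preserves relations among the nodes live at $x$, and the reverse inclusion says that it reflects them. Every related tuple of $X$ is live at some node, which gives the first assertion. Now let $h$ be injective, and let $(hu_1, \ldots, hu_r)$ be related in $Y$. By (L2) its entries are live at one of them, say $hu_j$. By (L1) and injectivity, the $u_i$ are live at $u_j$. This gives the second assertion.

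(b) Tree maps out of a path are injective, and every node $x$ lies on the embedded path $\da x$. So by (a), $h$ is a pathwise embedding iff it is exact. Assume that it is. If $h$ is open and $y$ is a child of $hx$, take $P = \da x$ and $Q = \da y$, with $e$, $e'$ the inclusions and $i$ the restriction of $h$. Then $dy$ is a child of $x$ which maps to $y$. Conversely, suppose that $h$ is onto on children, and let $i$, $e$, $e'$ be given. Since $i$ identifies $P$ with an initial segment of $Q$, we can extend $e$, one node at a time, to a tree map $d : Q \to X$ with $hd = e'$. As $h$ and $e'$ are exact, so is $d$. Hence $d$ is an embedding.

(c) If $f$ is a coKleisli morphism, then $f^*$ is a tree map and a homomorphism, with $\ve f^* = f$. If $h : F\As \to F\Bs$ is a morphism, then $(\ve h)^* = h$, since a play is determined by its word and the values of $\ve$ on its prefixes. So $f \mapsto f^*$ is a bijection onto the morphisms $F\As \to F\Bs$. It respects identities and composition by the comonad equations.
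\end{proof}

\section{Logical Equivalences I}\label{sec:I}

Fix a fragment: the positive formulas, the plain formulas, or all formulas. For nodes $x$ and $y$ with the same word, possibly in different trees, write $x \preceq y$ if every formula of the fragment which is true at $x$ is true at $y$. This implies $\At(x) \subseteq \At(y)$. If the fragment has negation, then $\preceq$ is an equivalence relation, which we write as $\approx$.

\begin{lemma}\label{lem:step}
Let $x \preceq y$, let $u$ be an $m$-child of $x$, and let $n$ be a threshold allowed in the fragment. If $x$ has at least $n$ $m$-children $x'$ with $u \preceq x'$, then $y$ has at least $n$ $m$-children $y'$ with $u \preceq y'$.
\end{lemma}
\begin{proof}
For each $m$-child $y'$ of $y$ with $u \not\preceq y'$, choose a formula of the fragment which is true at $u$ and false at $y'$. Let $\chi$ be the conjunction of these formulas. Every $x'$ with $u \preceq x'$ satisfies $\chi$, so $x \models \dia{m}{n}\chi$, and hence $y \models \dia{m}{n}\chi$. By the choice of $\chi$, every $m$-child $y'$ of $y$ which satisfies it has $u \preceq y'$.
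\end{proof}

Since $u \preceq u$, the hypothesis on $x$ always holds for $n = 1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:truth}, logical equivalence is a statement about the roots of $F\As$ and $F\Bs$. By Lemma~\ref{lem:dict}(c), we may work with morphisms between these trees.

\emph{From right to left.} Let $h$ be a morphism. It preserves atoms and sends $m$-children to $m$-children, so by induction $x \models \vphi$ implies $hx \models \vphi$ for positive $\vphi$. If $h$ is an open pathwise embedding, it is also exact and onto on $m$-children, so by induction $x \models \vphi$ iff $hx \models \vphi$ for plain $\vphi$. We apply this to both legs of a span, at the root. Finally, an isomorphism of $\Ck$-trees preserves and reflects all formulas.

\emph{From left to right, (1).} Use the positive fragment. The root of $F\As$ is $\preceq$ the root of $F\Bs$. We define a tree map $h$ with $s \preceq hs$ by recursion on length. Given $hs$ and an $m$-child $u$ of $s$, Lemma~\ref{lem:step} supplies an $m$-child $hu$ of $hs$ with $u \preceq hu$. By Lemma~\ref{lem:dict}(a), $h$ is a morphism $F\As \to F\Bs$. The morphism in the other direction is obtained in the same way.

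\emph{From left to right, (2).} Use the plain fragment. Let $Z$ be the set of pairs $(s,t) \in F\As \times F\Bs$ with the same word such that $s_i \approx t_i$ for all $i \geq 0$. It contains the pair of roots, and is a labelled tree under the componentwise prefix order. Declare a tuple of nodes to be related iff its entries are live at a common node and their first components are related in $F\As$. In the modal case, take the unary relations from the first component. Then $Z$ is a $\Ck$-tree with
\[ \At(s,t) = \At(s) = \At(t), \]
so both projections are exact. If $(s,t) \in Z$ and $s'$ is a child of $s$, Lemma~\ref{lem:step} gives a child $t' \approx s'$ of $t$, and $(s',t')$ is a child of $(s,t)$. The same holds with the components exchanged. By Lemma~\ref{lem:dict}(b), both projections are open pathwise embeddings.

\emph{From left to right, (3).} Use all formulas. Every play has countably many $m$-children, and two countable sets have the same size if they meet the same finite thresholds. So if $s \approx t$, then Lemma~\ref{lem:step}, applied in both directions, shows that each $\approx$-class contains equally many $m$-children of $s$ and of $t$. There is therefore a bijection between the $m$-children of $s$ and those of $t$ which respects $\approx$. Choosing such bijections recursively from the roots, we obtain a bijective tree map $h$ with $s \approx hs$ for all $s$. It is exact, and hence an isomorphism by Lemma~\ref{lem:dict}(a).

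\emph{Finitary formulas.} The only conjunction we formed was in Lemma~\ref{lem:step}, and it was indexed by $m$-children of a single play. For finite or image-finite structures it is finite, so the proof applies verbatim to the finitary fragments. For $\Ek$ and $\Mk$ over a finite vocabulary, downward induction on the length of $w$ shows that $\Phi(w)$ has finitely many plain formulas up to equivalence. Indeed, they are Boolean combinations of finitely many atoms and finitely many inequivalent formulas $\dia{m}{1}\psi$. Repetitions can thus be deleted from all conjunctions and disjunctions, so every plain or positive formula is equivalent to a finitary one of the same kind.
\end{proof}

\section{Logical Equivalences II: equality and paths}\label{sec:II}

In this section $\Ck$ is $\Ek$ or $\Pk$. We have taken every chain to be a path, as in \cite{AR,JR}. In \cite[Section~10]{AS} a path must also interpret $I$ as the identity relation. Call such paths \emph{strict}, and call a node $x$ strict if $\da x$ is a strict path. The choice does not affect the theorem.

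\begin{proposition}\label{prop:strict}
Theorem~\ref{thm:main}(2) remains true if openness and pathwise embeddings are defined using strict paths only.
\end{proposition}
\begin{proof}
Testing against fewer paths weakens both conditions, so the implication from left to right stands. Conversely, let $\pi : Z \to F\As$ and $\rho : Z \to F\Bs$ form a span in the weaker sense, and let $z \in Z$ be strict. Then $\pi$ embeds $\da z$, so $\pi z$ is strict. Taking $P = \da z$ and $Q = \da y$ in the definition of openness, we see that each strict child $y$ of $\pi z$ is the image of a strict child of $z$. The same holds for $\rho$. The root is strict, so it suffices to prove the following.

\begin{claim*}
Let $z$ be strict, and let $\vphi \in \LL$, with quantifier rank at most $k - |w(z)|$ in the case of $\Ek$. If $\nu$ maps the free variables of $\vphi$ to nodes live at $z$, then $\As \models \vphi[\ve\pi\nu]$ iff $\Bs \models \vphi[\ve\rho\nu]$.
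\end{claim*}

We use induction on $\vphi$. For an atom, both sides say that the relation holds in $Z$ between the nodes assigned by $\nu$. The connectives are trivial. Let $\vphi = \exists v.\,\psi$, and suppose by symmetry that it has a witness $a$ in $\As$. If $a = \ve\pi u$ for some $u$ live at $z$, apply the induction hypothesis at $z$, with $v \mapsto u$.

Otherwise, choose $m$ such that $w(z)m$ is admissible and no value of $\nu$ has label $m$. For $\Ek$ take $m = |w(z)| + 1$. For $\Pk$ such an $m$ exists because $\vphi$ has at most $k-1$ free variables. The play $(\pi z)[(m,a)]$ is strict, since no play live at $\pi z$ ends in $a$. It is therefore $\pi z'$ for a strict child $z'$ of $z$. The values of $\nu$ are still live at $z'$, so the induction hypothesis applies at $z'$, with $v \mapsto z'$. In both cases we obtain a witness in $\Bs$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} treats $I$ like any other symbol. Deleting it gives the theorem for the equality-free logics, with coKleisli morphisms that need only preserve $\sigma$.

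For part (1) the two versions agree. Let $f : \Ck\As \to \Bs$ preserve $\sigma$. Repeat the induction in the Claim with $Z = F\As$, $\pi = \mathsf{id}$ and $\rho = f^*$, for formulas without negation, and from left to right only. Equality atoms are preserved, because distinct nodes live at a strict play end in distinct elements. Thus every sentence of $\exists\LL$ true in $\As$ is true in $\Bs$, and the proof of part (1) yields an $I$-morphism.
\end{remark}

\section{Further Directions}

\textbf{Uncountable structures.}
Countability cannot be dropped from part (3). Two sets of sizes $\aleph_0$ and $\aleph_1$, with no relations, agree on $\LL(\#)$, but the roots of their trees of plays have different numbers of children. If thresholds are allowed to be arbitrary cardinals, our proof gives part (3) for all structures.

\textbf{Other resources.}
Sections~\ref{sec:formulas} and~\ref{sec:I} use the particular admissible words only to identify $\Phi([\,])$, and in the last assertion about finitary formulas. Any other nonempty prefix-closed set of words over $\{1, \ldots, k\}$ gives a version of parts (1)--(3). For example, the words of length at most $q$ give the logic with $k$ variables and quantifier rank $q$, considered in \cite{DJR}.

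\textbf{Other fragments.}
If negated atoms are added to the positive fragment, then $x \preceq y$ implies $\At(x) = \At(y)$. The proof of part (1) then shows that existential sentences are preserved iff there is a pathwise embedding $F\As \to F\Bs$. This recovers the characterization of existential fragments in \cite{ALR}.

\subsection*{Concluding remarks}
The choice of comonad determines which words are admissible and which nodes an atom can see. The choice of fragment determines whether children are matched by a function, a relation or a bijection. These choices are independent, which is why nine statements have one proof. It would be interesting to know whether the guarded and generalized quantifier comonads admit an equally direct treatment.

\end{document}
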